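\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sm}{\mathfrak{s}_\lambda}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\og}{\omega^{(2)}_G}

\title{The Exact Adiabatic Order of Ground States\\ in Non-Smooth Ultrastatic Spacetimes}
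\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the adiabatic order of the Klein-Gordon ground state on every four-dimensional, spatially compact, ultrastatic spacetime of class $C^1$. The $H^s$ microlocal spectrum condition holds for all $s<r$ if and only if, for all $s<r$, the metric lies in $H^{s+1/2}$ and its curvature lies in $H^{s-1}$. For $C^\tau$ metrics with $\tau>1$, the condition holds for $s<\tau-1$ and can fail at $s=\tau-1$. It was previously known for $\tau>2$ and $s<\tau-\frac32$. The proof combines symbol smoothing with a flux estimate for pairs of eigenfunctions of nearly equal energy.
\end{abstract}

\section{Introduction}

Metrics of finite regularity occur in models with matter interfaces and as solutions of the Cauchy problem for Einstein's equations. On such backgrounds the Hadamard condition for a quantum state is replaced by a scale of conditions indexed by a Sobolev exponent. One would like to know where on this scale the vacuum lies, and which feature of the geometry decides this.

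We consider the Klein-Gordon equation
\begin{equation}\label{kg}
(\partial_t^2-\Delta_h+m^2)\phi=0,\qquad m>0,
\end{equation}
on $M=\R\times\Sigma$ with the ultrastatic metric $g=dt^2-h$. Here $\Sigma$ is a smooth closed three-manifold and $h$ is a Riemannian metric of class $C^1$.

For smooth $h$ the ground state is Hadamard by the work of Fulling, Narcowich and Wald \cite{fnw}. Radzikowski \cite{rad} expressed this property as $WF'(\og)=C^+$, where $\og$ is the two-point function and $C^+$ is the positive frequency part of the null geodesic relation. Junker and Schrohe \cite{js} then defined adiabatic states by the weaker conditions $WF'^s(\omega^{(2)})\subset C^+$.

In finite regularity, H\"ormann, Sanchez Sanchez, Spreitzer and Vickers \cite{green} quantised the field on $C^{1,1}$ spacetimes. The work closest to ours is that of Sanchez Sanchez and Schrohe \cite{ss}, who proved that
\begin{equation}\label{incl}
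WF'^s(\og)\subset C^+
\end{equation}
if $h\in C^\tau$, $\tau>2$ and $s<\tau-\frac32$. In \cite{causal} they obtained the same exponent for the ultrastatic causal propagator, with equality of the sets when $\tau>3$. Their proofs use Taylor's theorem on propagation of singularities \cite{taylor}. That theorem has been sharpened by Smith \cite{smith} for $C^{1,1}$ metrics and by Rozendaal \cite{roz} for all $\tau>1$. These results gain at most $\tau-1$ derivatives over the a priori regularity of a solution. For $\og$ this regularity is $H_{loc}^{-1/2-\epsilon}$, so they do not lead beyond $\tau-\frac32$.

In this paper we find the threshold for \eqref{incl} for each individual $C^1$ metric. Write $\reg(T)=\sup\{\sigma;\ T\in H^\sigma(\Sigma)\}$ for a tensor $T$, let $\Riem$ be the curvature tensor of $h$, and put
\begin{equation}\label{sstar}
s_*=\min\Big\{\reg(h)-\frac12,\ \reg(\Riem)+1\Big\}\in[0,\infty].
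\end{equation}
We prove that \eqref{incl} holds for $s<s_*$ and fails for $s>s_*$. When geodesics are unique, \eqref{incl} is an equality for $-\frac12\le s<s_*$ (Theorem \ref{main}). For $C^\tau$ metrics this gives the range $s<\tau-1$ for all $\tau>1$, and the endpoint cannot be included (Corollary \ref{holder}). It also follows that the ground state is Hadamard only if $h$ is smooth (Corollary \ref{hadamard}).

The extra half derivative comes from conservation of energy. The Sobolev norm of a kernel is a Hilbert-Schmidt norm, so it sums over all pairs of modes, while a static perturbation couples two modes efficiently only if their energies are close. The gain is of the same nature as in velocity averaging \cite{glps}. Our proof of it is related to the energy methods of \cite{al,jlt} and to the bilinear identities of Planchon and Vega \cite{pv}.

\medskip
{\bf Outline of the paper:} Section 2 introduces the ground state, the adiabatic condition and the curvature of a $C^1$ metric. Section 3 treats the smoothed metrics and their Laplacians. In Section 4 we prove that the regularity of $h$ and $\Riem$ is both sufficient and necessary, and deduce the main theorem. The Appendix contains the flux estimate used in both directions.

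\section{Quantum Field Theory in $C^1$ Ultrastatic Spacetimes}

Replacing $(t,h)$ by $(mt,m^2h)$, we may assume $m=1$. We write $dv=\rho\,dx$ for the volume form of $h$. Here $dx$ is a smooth positive density, taken to be Lebesgue measure in whichever chart we are using. The symbol $\|\cdot\|$ denotes an $L^2$ norm or an operator norm on $L^2$, and $\|\cdot\|_\HS$ is the Hilbert-Schmidt norm.

\subsection{Observables and States}

The operator $A=-\Delta_h+1$ is selfadjoint on $L^2(\Sigma,dv)$ with domain $H^2(\Sigma)$. Let $\{\phi_j\}$ be a real orthonormal basis with $A\phi_j=\lambda_j^2\phi_j$, $\lambda_j\ge1$. The observables form the Weyl algebra over the symplectic space of Cauchy data of Eq.~\eqref{kg}. The ground state $\omega_G$ is the quasifree state with two-point function
\begin{equation}\label{kernel}
\og(t,x;t',y)=\tfrac12K(t-t',x,y),\qquad K(t,x,y)=\sum_j\lambda_j^{-1}e^{it\lambda_j}\phi_j(x)\phi_j(y);
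\end{equation}
see \cite{kay,ss}. The series converges in $\mathcal S'(\R;L^2(\Sigma^2))$ by Lemma \ref{eigen}(a) below. We regard $K$ as a scalar generalised function.

Let $p(x,\xi)=h^{ab}(x)\xi_a\xi_b$. The Hamilton field $H_p$ is continuous, and we call each of its integral curves a \emph{bicharacteristic}. These are the cotangent lifts of geodesics. They need not be determined by their initial points. Set
\begin{align*}
\cC=\big\{(t,\xi_0;z;z')\in T^*\R\times T^*\Sigma\times T^*\Sigma;\ &\xi_0>0,\ p(z)=p(z')=\xi_0^2,\text{ and some}\\
&\text{bicharacteristic runs from $z'$ to $z$ in time }-t/(2\xi_0)\big\}.
\end{align*}
This set is conic, and it is closed in $T^*(\R\times\Sigma^2)\setminus0$ by the Arzel\`a-Ascoli theorem. The usual set of pairs of future directed covectors joined by a null geodesic is
\[
C^+=\{(t,\xi_0,z;\,t',\xi_0,z');\ (t-t',\xi_0;z;z')\in\cC\}.
\]
We write $WF^s$ for the $H^s$-wavefront set. A prime reverses the sign of the covector in the last factor.

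\begin{Definition}[\cite{js}]
A quasifree state is adiabatic of order $N$ if its two-point function satisfies $WF'^s(\omega^{(2)})\subset C^+$ for all $s<N+\frac32$.
\end{Definition}

In the coordinates $(t-t',x,y,t')$ we have $\og=\frac12K\otimes1$. Hence \eqref{incl} is equivalent to $WF'^s(K)\subset\cC$, and likewise with equality in place of inclusion.

\subsection{Curvature}

In a chart, $\Riem_{abcd}=(Wh)_{abcd}+h_{ef}(\Gamma^e_{bc}\Gamma^f_{ad}-\Gamma^e_{bd}\Gamma^f_{ac})$, where $W$ is the Saint-Venant operator
\[
(W\gamma)_{abcd}=\tfrac12(\partial_b\partial_c\gamma_{ad}+\partial_a\partial_d\gamma_{bc}-\partial_a\partial_c\gamma_{bd}-\partial_b\partial_d\gamma_{ac}).
\]
For $h\in C^1$ this defines a tensor in $H^{-1}(\Sigma)$. For $\sigma\ge0$ the space $H^\sigma_{loc}\cap L^\infty_{loc}$ is an algebra, stable under composition with smooth functions \cite{taylor}. Therefore, for smooth $\chi$ with compact support in the chart,
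\begin{equation}\label{curv}
h\in H^\sigma,\ \sigma\ge1\quad\Longrightarrow\quad W(\chi h)-\chi\,\Riem\in H^{\sigma-1}.
\end{equation}
Let $P_k$ be the Euclidean projection onto $k^\perp\subset\R^3$. For a symmetric tensor $\gamma$ on $\R^3$, a computation in an orthonormal basis containing $k/|k|$ gives
\begin{equation}\label{sv}
|\widehat{W\gamma}(k)|=|k|^2|P_k\hat\gamma(k)P_k|,\qquad
\hat\gamma=P_k\hat\gamma P_k+i(k\otimes\hat X+\hat X\otimes k),
\end{equation}
with a one-form $X$ satisfying $|\hat X(k)|\lesssim|\hat\gamma(k)|/|k|$.

\section{Pseudodifferential Operators and Non-smooth Metrics}

The parameters $\lambda,\mu$ run through $1,2,4,\dots$. We fix a real radial $\psi\in C_c^\infty$ with $\psi(\xi)=1$ for $|\xi|\le1$ and $\psi(\xi)=0$ for $|\xi|\ge2$. The letters $\chi,\tilde\chi$ denote real smooth functions with compact support in a chart, with $\tilde\chi=1$ near $\supp\chi$.

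\subsection{Symbol Smoothing}

We use the symbol smoothing of \cite{taylor}, applied to the metric itself. For a finite partition of unity $\{\chi_\iota\}$ put
\[
h_\mu=\sum_\iota\tilde\chi_\iota\,\psi(D/\mu)(\chi_\iota h),
\]
where the multiplier acts on the components in the respective chart. For $\mu\ge\mu_0$ this is a smooth metric. We have $h_\mu\to h$ in $C^1$, and
\begin{equation}\label{smooth}
\|h-h_\mu\|_{L^\infty}\lesssim\mu^{-1},\qquad\|\partial^\alpha h_\mu\|_{L^\infty}\lesssim\mu^{|\alpha|-1}\quad(|\alpha|\ge1).
\end{equation}
If $h\in H^\sigma$ with $\sigma\ge1$, then also $\|h-h_\mu\|+\mu^{-1}\|h-h_\mu\|_{H^1}\lesssim\mu^{-\sigma}$. The estimates in the rest of this subsection hold for $h$ and, uniformly, for all $h_\mu$.

For Lipschitz $c$ and $\pi\in C_c^\infty$, Schur's test gives
\begin{equation}\label{lip}
\|[c,\pi((D-\zeta)/\nu)]\|\lesssim\nu^{-1}\|\nabla c\|_{L^\infty}
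\end{equation}
uniformly in $\zeta$ and $\nu>0$. When working in a chart, we extend the metric to $\R^3$ by gluing it to the Euclidean one away from $\supp\tilde\chi$, and we put $A_0=D_ah^{ab}D_b$. For $\Pi=\pi(D/\lambda)$ the operator
\[
[A_0,\Pi]=[h^{ab},D_aD_b\Pi]+(D_ah^{ab})D_b\Pi+\Pi D_a(D_bh^{ab})
\]
has norm $O(\lambda)$. Since $A-A_0$ is of first order with bounded coefficients,
\begin{equation}\label{inter}
\|A\chi\Pi-\chi\Pi A_0\|\lesssim\lambda,\qquad
\|(\Pi\chi A-A_0\Pi\chi)v\|\lesssim\lambda\|v\|+\|v\|_{H^1}.
\end{equation}

\begin{Lemma}\label{eigen}
Let $\cE_\lambda=\mathrm{span}\{\phi_j;\lambda_j\le\lambda\}$, and let $v\in\cE_\lambda$ with $\|v\|=1$.

{\rm(a)} $\|v\|_{L^\infty}+\lambda^{-1}\|\nabla v\|_{L^\infty}\lesssim\lambda^{3/2}$. Equivalently, $\sum_{\lambda_j\le\lambda}(|\phi_j|^2+\lambda^{-2}|\nabla\phi_j|^2)\lesssim\lambda^3$ pointwise. In particular $\dim\cE_\lambda\lesssim\lambda^3$.

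{\rm(b)} For a large constant $R$ and $|\alpha|\le1$ we have $\|\partial^\alpha(1-\psi(D/R\lambda))\chi v\|\lesssim\lambda^{|\alpha|-1}$.

{\rm(c)} For the metric $h_\mu$ and every $n\in\mathbb N$ we have $\|v\|_{H^n}\lesssim\max(\lambda,\mu)^n$.
\end{Lemma}

\begin{proof}
(a) We use the elliptic estimate $\|v\|_{W^{2,q}}\lesssim\|Av\|_{L^q}+\|v\|_{L^q}$ \cite[Ch.~9]{gt} for $q=2,6$, together with $H^1\subset L^6$ and $A\cE_\lambda\subset\cE_\lambda$. They give $\|v\|_{W^{n,6}}\lesssim\lambda^{n+1}$ for $n=0,1,2$. Now apply $\|u\|_{L^\infty}^2\lesssim\|u\|_{L^6}\|u\|_{W^{1,6}}$ to $v$ and $\nabla v$.

(b) Let $T=(1-\psi(D/R\lambda))\chi$, and let $B<\infty$ be the norm of $\nabla T$ on $\cE_\lambda$. We have $\|Tv\|\le(R\lambda)^{-1}\|\nabla Tv\|$ and $\|\nabla Tv\|^2\lesssim\|A_0Tv\|\|Tv\|$. With Eq.~\eqref{inter} this yields
\[
\|\nabla Tv\|\lesssim(R\lambda)^{-1}(\|TAv\|+R\lambda)\lesssim R^{-2}B+1.
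\]
The constants do not depend on $R$, so $B\lesssim1$ for large $R$.

(c) The $H^2$ estimate for the derivatives of $v$ and Eq.~\eqref{smooth} give
$\|v\|_{H^{n+2}}\lesssim\|Av\|_{H^n}+\sum_{l\le n+1}\mu^{n+1-l}\|v\|_{H^l}$. The claim follows by induction.
\end{proof}

\subsection{Symbol Classes}

Fix $\frac12<\delta<1$, and let $\mu(\lambda)$ be the least dyadic number $\ge\max(\mu_0,\lambda^\delta)$. The objects built from $h^\#=h_{\mu(\lambda)}$ are denoted by $A^\#,p^\#,\rho^\#$.

We write $\Op(a)=a(x,D/\lambda)$. A symbol is in $S_\delta$ if $|\partial_x^\alpha\partial_\xi^\beta a|\lesssim\lambda^{\delta|\alpha|}\ang\xi^{n-|\beta|}$ for some $n$. The dilation $x\mapsto\lambda^\delta x$ turns $\Op(a)$ into an ordinary semiclassical operator with small parameter $\lambda^{\delta-1}$. The composition formula, elliptic parametrices and the sharp G\aa rding inequality \cite{zworski} are therefore available. A family of operators is \emph{negligible} if its Hilbert-Schmidt norm is $O(\lambda^{-\infty})$.

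By Eq.~\eqref{smooth}, $\lambda^{-2}A^\#$ has symbol $p^\#+\lambda^{-1}p_1$, where $p^\#$, $\partial_xp^\#$ and $p_1$ all lie in $S_\delta$. For $a\in C_c^\infty$ independent of $\lambda$ we thus have, up to a negligible term,
\begin{equation}\label{comm}
i\lambda^{-1}[A^\#,\Op(a)]=\Op(H_{p^\#}a+\lambda^{\delta-1}a_1),\qquad a_1\in S_\delta,\quad\supp a_1\subset\supp a.
\end{equation}
A \emph{cutoff} is an operator $Q=\Op(q)$ on $\Sigma$ whose symbol $q\in C_c^\infty(T^*\Sigma)+\R$ is independent of $\lambda$. Cutoffs $Q',Q_i$ have symbols $q',q_i$.

\subsection{Propagation of Singularities}

Part (b) of the next lemma is a semiclassical form of a known principle for continuous Hamilton fields; compare \cite[Theorem 11.3.4]{hor} and \cite{bdl,roz}. We include a proof because we need it for the family $h^\#$.

\begin{Lemma}\label{prop}
{\rm(a)} Let $I\subset[0,\infty)$ be closed and disjoint from $\sqrt p(\supp q)$, and let $I$ or $\supp q$ be compact. Then $Q1_I(\sqrt{A^\#}/\lambda)$ and $1_I(\sqrt{A^\#}/\lambda)Q$ are negligible.

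{\rm(b)} Let $q,q'$ have compact support and let $I$ be a compact interval. Suppose that no bicharacteristic runs from $\supp q'$ to $\supp q$ in a time $t\in I$. Then $Qe^{-itA^\#/\lambda}Q'$ is negligible, uniformly for $t\in I$.
\end{Lemma}

\begin{proof}
(a) For $\sqrt E\in I$ and large $\lambda$, the operators $\ang E^{-1}(\lambda^{-2}A^\#-E)$ are uniformly elliptic on $\supp q$. A parametrix gives $\|Q\phi_j^\#\|=O(\lambda^{-\infty})$, uniformly for $\lambda_j^\#\in\lambda I$. If $I$ is compact, there are $O(\lambda^3)$ such $j$. If $\supp q$ is compact, we apply the same argument to $\lambda^{-2}QA^\#$ and use $\sum_j(\lambda_j^\#)^{-4}\lesssim1$. The adjoint of $Q$ is treated in the same way.

(b) It suffices to bound the operator norm. If the bound fails, there are $N$, a sequence of values $\lambda\to\infty$, times $t_\lambda\to t_*\in I$ and unit vectors $v_\lambda$ such that
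\[
u_\lambda(r)=e^{-irt_\lambda A^\#/\lambda}Q'v_\lambda,\qquad0\le r\le1,
\]
satisfies $\|Qu_\lambda(1)\|\ge\lambda^{-N}$. Let $\cZ(r)\subset T^*\Sigma$ be the semiclassical wavefront set of this sequence at time $r$. Thus $z\notin\cZ(r)$ means that $\|\Op(a)u_\lambda(r)\|=O(\lambda^{-\infty})$ for some $a\in C_c^\infty$ with $a(z)\ne0$. Then $\cZ(0)\subset\supp q'$, and $\cZ(1)$ contains a point $z_*\in\supp q$.

Put $Y=t_*H_p$. Let $\epsilon>0$, and let $z$ range over a compact subset of a chart. We claim that for all sufficiently small $d>0$
\begin{equation}\label{step}
z\in\cZ(r+d)\quad\Longrightarrow\quad\cZ(r)\cap\overline{B}(z-dY(z),\epsilon d)\neq\emptyset.
\end{equation}
Shift time so that $r=0$, and suppose that the intersection is empty. Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,\frac34\epsilon d]$ and supported in $(-\infty,\epsilon d)$. The function
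\[
a(r,z_1)=\vartheta\big(|z_1-z+(d-r)Y(z)|+\epsilon r/2\big),\qquad0\le r\le d,
\]
is smooth, and $a(d,z)=1$. For small $d$ and large $\lambda$ we have $|t_\lambda H_{p^\#}-Y(z)|\le\epsilon/2$ on its support. Hence $(\partial_r+t_\lambda H_{p^\#})a^2\le0$. Let $\tilde a$ be formed from a second such function $\tilde\vartheta$ which equals $1$ near $\supp\vartheta$. We differentiate $\mathrm{Re}\ang{\Op(a^2)u_\lambda,u_\lambda}_{h^\#}$, which is $O(\lambda^{-\infty})$ at $r=0$. Eq.~\eqref{comm} and the sharp G\aa rding inequality give
\[
\sup_{0\le r\le d}\|\Op(a)u_\lambda\|^2\lesssim\lambda^{\delta-1}\sup_{0\le r\le d}\|\Op(\tilde a)u_\lambda\|^2+O(\lambda^{-\infty}).
\]
By iteration the left side is $O(\lambda^{-\infty})$. So $z\notin\cZ(d)$, which proves \eqref{step}.

Starting from $z_*$, we apply \eqref{step} repeatedly to obtain an approximate Euler polygon for $Y$ that ends in $\cZ(0)$. Let $\epsilon,d\to0$. The polygons stay in a compact set, because $Yp=0$ and so each step changes $p$ by $o(d)$. As in Peano's theorem, a subsequence converges to an integral curve of $Y$ from $\supp q'$ to $z_*$. This contradicts the hypothesis.
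\end{proof}

\section{Ground States in Ultrastatic Spacetimes}

For a function $f$ we abbreviate $f_\lambda=f(\sqrt A/\lambda)$. For $f\in C_c^\infty(0,\infty)$ let
\[
U_\lambda[h](t,x,y)=\sum_jf(\lambda_j/\lambda)e^{it\lambda_j}\phi_j(x)\phi_j(y).
\]
This is the kernel, with respect to $dx$, of the operator $U_\lambda(t)=f_\lambda e^{it\sqrt A}\rho^{-1}$. For the particular choice $f(r)=(\psi(r)-\psi(2r))/r$ we write $K_\lambda[h]=\lambda^{-1}U_\lambda[h]$. Then $K=\sum_\lambda K_\lambda[h]$, and we compare it with
\[
K^\#=\sum_\lambda K_\lambda[h_{\mu(\lambda)}].
\]

\subsection{The Smoothed Two-Point Function}

\begin{Proposition}\label{sharp}
$WF'(K^\#)\subset\cC$.
\end{Proposition}

\begin{proof}
The family $K_\lambda[h^\#]$ is polynomially bounded in each $C^n$, by Lemma \ref{eigen}(c). Its time frequencies lie in $[\lambda/2,2\lambda]$. We split $f$ into pieces of small support and apply Lemma \ref{prop}(a) in $x$ and in $y$. This shows that the family is microlocalised, up to $O(\lambda^{-\infty})$ in $C^\infty$, in any neighbourhood of the set where $\frac12\le\xi_0\le2$ and $p(z)=p(z')=\xi_0^2$. As $\cC$ is closed and conic, it remains to prove that the family is microlocally $O(\lambda^{-\infty})$ at each point $(t_0,\xi_0;z;z')\notin\cC$ of this set.

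Choose $q,q'$ equal to $1$ near $z,z'$, and an interval $I$ around $-t_0/(2\xi_0)$, as in Lemma \ref{prop}(b). We may take $t$ close to $t_0$ and $f$ supported close to $\xi_0$. By Fourier inversion
\[
f(\sqrt{A^\#}/\lambda)e^{it\sqrt{A^\#}}=\int\kappa(t_1)e^{-it_1A^\#/\lambda}dt_1,\qquad
\kappa(t_1)=\frac\lambda{2\pi}\int f(\sqrt E)e^{i\lambda(t\sqrt E+t_1E)}dE.
\]
For $t_1\notin I$ the phase is nonstationary, so $\kappa(t_1)=O((\lambda\ang{t_1})^{-\infty})$. For $t_1\in I$ we use Lemma \ref{prop}(b). The remaining factor $1/\rho^\#\in S_\delta$ does not enlarge microsupports.
\end{proof}

\subsection{Resonant Pairs of Eigenfunctions}

We now compare two metrics, and mark the objects of the second one with a prime. Let $T,T'$ be linear maps on the spans of finitely many $\phi_j$ and $\phi_l'$, respectively. Bessel's inequality in $j$ gives
\begin{equation}\label{bessel}
\sum_{j,l}\Big|\int e\,T\phi_j\,T'\phi_l'\,dx\Big|^2\lesssim\|T\|^2\sum_l\|e\,T'\phi_l'\|^2\lesssim\|T\|^2\,\|T'\|^2_{L^2\to L^\infty}\|e\|^2.
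\end{equation}
The roles of $j$ and $l$ can be exchanged. For energies $O(\lambda)$ and $T=T'=1$ the right side is $O(\lambda^3\|e\|^2)$. The next lemma saves a factor $\lambda$ on pairs of nearly equal energy. Throughout, we put
\[
\theta=\min(1,\mu/\lambda).
\]

\begin{Lemma}\label{res}
Let the two metrics be $h_\mu$ and $h_{2\mu}$, with $\mu\ge\mu(\lambda)$, and fix $R$. Let $c$ be supported in a fixed compact subset of a chart, with Lipschitz norm $O(1)$. Let $e\in L^2(\R^3)$ with $\hat e(k)=0$ for $|k|<\mu$. Then, for $|\alpha|,|\beta|\le1$ and $L\ge1$,
\[
\sum_{\substack{\lambda_j,\lambda_l'\le R\lambda\\|\lambda_j^2-\lambda_l'^2|\le L\lambda}}\Big|\int c\,e\,\partial^\alpha\phi_j\,\partial^\beta\phi_l'\,dx\Big|^2\lesssim\theta^{-14}L\,\lambda^{2+2|\alpha|+2|\beta|}\|e\|^2.
\]
\end{Lemma}

\begin{proof}
In this proof $h$ stands for $h_\mu$. Take $\chi=1$ near $\supp c$, and put $S=\psi(D/R'\lambda)\chi$ with $R'$ large. We replace $\phi_j,\phi_l'$ by $S\phi_j,S\phi_l'$, and $ce$ by $e_1=e\cdot\psi(4D/\mu)c$. By Eq.~\eqref{bessel} and Lemma \ref{eigen}(a),(b), the squared errors sum to at most $C(\lambda^{-2}+\mu^{-2})\lambda^{3+2|\alpha|+2|\beta|}\|e\|^2$, which is admissible. Note that $\hat e_1(k)=0$ for $|k|<\mu/2$.

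We argue by duality. Let $c_{jl}$ be supported on the pairs in the sum, with $\sum|c_{jl}|^2=1$. In the variables $x$ and $u=x-y$ put
\[
F(x,u)=\psi\Big(\frac u{\varepsilon\theta}\Big)\sum_{j,l}c_{jl}\,S\phi_j(x)\,S\phi_l'(x-u),
\]
where $\varepsilon>0$ is a small constant. It suffices to show, for derivatives $D^{\alpha_1}$ in $(x,u)$, that
\begin{equation}\label{dual}
\Big|\int e_1(x)\,D^{\alpha_1}F(x,0)\,dx\Big|\lesssim\theta^{-7}L^{1/2}\lambda^{1+|\alpha_1|}\|e_1\|.
\end{equation}
In these variables $A_{0,x}-A_{0,y}$ becomes
\begin{equation}\label{L}
\cL=(D_x+D_u)_a\,h^{ab}(x)\,(D_x+D_u)_b-D_{u_a}h^{ab}(x-u)D_{u_b}=:D\cdot GD.
\end{equation}
If $\zeta=(k,\eta)$ is dual to $(x,u)$ and $n\in\R^3$, then
\begin{equation}\label{trans}
(0,n)\cdot G\zeta=n_ah^{ab}(x)k_b+n_a\big(h^{ab}(x)-h^{ab}(x-u)\big)\eta_b.
\end{equation}
We have $\|F\|\lesssim1$, $\|F\|_{H^2}\lesssim\lambda^2$ and $\|\cL F\|\lesssim\theta^{-1}L\lambda$. Indeed, the eigenvalue differences contribute $O(L\lambda)$ to $\cL F$, and Eq.~\eqref{inter} contributes $O(\lambda)$. The operator $A_0'-A_0$ and the cutoff in $u$ each contribute $O(\lambda/\theta)$.

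In $G$ we now replace $h(x-u)$ by $h(x-\psi(u/2\varepsilon\theta)u)$. This does not change $\cL F$, and $G$ remains uniformly Lipschitz. The last term in Eq.~\eqref{trans} is now $O(\varepsilon\theta|\eta||n|)$ on all of $\R^6$.

Since $\theta\ge\lambda^{-1/2}$, the part of $F$ with frequencies $|\zeta|\ge C\lambda$ is $O(\lambda^{-\infty})$ in every Sobolev norm. By a smooth partition of unity in frequency, we split the rest into $O(\theta^{-6})$ pieces $F_\zeta$ with spectrum in balls $B(\zeta,\nu)$, where $\nu=\varepsilon\theta\lambda$. By Eq.~\eqref{lip}, $\|\cL F_\zeta\|\lesssim\theta^{-1}L\lambda$.

Pieces with $|k|<\theta\lambda/4$ have $x$-frequencies below $\mu/2$, so they do not contribute to Eq.~\eqref{dual}. For the others let $n=k/|k|$. If $\varepsilon$ is small, Eq.~\eqref{trans} shows that Lemma \ref{flux} applies with $V=0$. It bounds the $L^2$ norm of $D^{\alpha_1}F_\zeta$ on the hyperplane $n\cdot u=0$ by $C\lambda^{|\alpha_1|}\theta^{-1}L^{1/2}$. By Bernstein's inequality in the two remaining $u$ variables, restriction to $u=0$ costs a factor $\lambda$. Summing over the pieces gives Eq.~\eqref{dual}.
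\end{proof}

\subsection{Sufficient Regularity}

\begin{Lemma}\label{compare}
Let $f\in C_c^\infty(0,\infty)$. The following estimates hold in $L^2(\Sigma^2)$ for each $t$.

{\rm(a)} For any two metrics $h_{(1)},h_{(2)}$ among $h$ and the $h_\mu$,
\[
\|U_\lambda[h_{(1)}]-U_\lambda[h_{(2)}]\|\lesssim(1+\lambda|t|)\,\lambda^{3/2}\|h_{(1)}-h_{(2)}\|.
\]

{\rm(b)} If $r\ge0$, $h\in H^{r+1/2}$, $\Riem\in H^{r-1}$ and $\mu\ge\mu(\lambda)$, then
\[
\|U_\lambda[h_{\mu}]-U_\lambda[h_{2\mu}]\|\lesssim\ang t\,\theta^{-8}\lambda^{3/2}\mu^{-r-1/2}.
\]
\end{Lemma}

\begin{proof}
Let $\gamma$ be the second metric minus the first. Let $\mathfrak m$ be the $L^2$ form and $\mathfrak a(u,v)=\mathfrak m(Au,v)$ the energy form of the first metric. Put $E_j=\lambda_j^2$, $E_l'=\lambda_l'^2$ and $\Theta(E)=f(\sqrt E/\lambda)e^{it\sqrt E}$. The divided difference $\Theta_{jl}$ of $\Theta$ at $E_j,E_l'$ satisfies
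\begin{equation}\label{divided}
|\Theta_{jl}|\lesssim\min\big\{(1+\lambda|t|)\lambda^{-2},\ |E_j-E_l'|^{-1}\big\}.
\end{equation}
The coefficients of $U_\lambda-U_\lambda'$ in the orthonormal basis $\phi_j\otimes\phi_l'$ of $L^2(dv\,dv')$ are
\begin{equation}\label{matrix}
\Theta(E_j)\mathfrak m'(\phi_j,\phi_l')-\Theta(E_l')\mathfrak m(\phi_j,\phi_l')=-\Theta_{jl}B_{jl}+\Theta(E_l')(\mathfrak m'-\mathfrak m)(\phi_j,\phi_l'),
\end{equation}
where
\[
B_{jl}=(E_l'-E_j)\mathfrak m'(\phi_j,\phi_l')=\big((\mathfrak a'-\mathfrak a)-E_j(\mathfrak m'-\mathfrak m)\big)(\phi_j,\phi_l').
\]
By Eq.~\eqref{bessel}, the last term in Eq.~\eqref{matrix} has $\ell^2$ norm $O(\lambda^{3/2}\|\gamma\|)$.

Let $\supp f\subset(0,R/2)$, and suppose that $\Lambda_{jl}=\max(\lambda_j,\lambda_l')>R\lambda$. Then $\Theta_{jl}=0$ unless $\min(\lambda_j,\lambda'_l)\le R\lambda/2$, and in that case
\[
|\Theta_{jl}B_{jl}|\lesssim\lambda^{-1}\Lambda_{jl}^{-1}|(\mathfrak a'-\mathfrak a)(\phi_j,\phi_l')|+|(\mathfrak m'-\mathfrak m)(\phi_j,\phi_l')|.
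\]
The families $\phi_j/\lambda_j$ and $\phi_l'/\lambda_l'$ are orthonormal for $\mathfrak a$ and $\mathfrak a'$. We sum over the index of the larger eigenvalue by Bessel's inequality in $H^1$ and in $L^2$, and over the other index by Lemma \ref{eigen}(a). The $\ell^2$ norm is again $O(\lambda^{3/2}\|\gamma\|)$. Both contributions are admissible in (a) and in (b).

It remains to estimate $\Theta_{jl}B_{jl}$ for $\lambda_j,\lambda_l'\le R\lambda$. On this range Eq.~\eqref{bessel} gives $\|B\|_{\ell^2}\lesssim\lambda^{7/2}\|\gamma\|$, and (a) follows from Eq.~\eqref{divided}.

For (b) we expand in $\gamma$. With all geometric operations taken with respect to $h_\mu$,
\begin{gather*}
B_{jl}=-\int\gamma_{ab}T^{ab}dv+(\text{terms with coefficients }O(|\gamma|^2)),\\
T^{ab}=\nabla^{(a}\phi_j\nabla^{b)}\phi_l'-\tfrac12h_\mu^{ab}\big(\nabla\phi_j\cdot\nabla\phi_l'+(1-E_j)\phi_j\phi_l'\big).
\end{gather*}
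Eq.~\eqref{curv} with $\sigma=\max(1,r+\frac12)$ shows that $W(\chi_\iota h)\in H^{r-1}$. We apply Eq.~\eqref{sv} to $(\psi(D/2\mu)-\psi(D/\mu))(\chi_\iota h)$ and obtain one-forms $X_\iota$. With $X=\sum\tilde\chi_\iota X_\iota$ this gives
\[
\gamma_{ab}=\sum_\iota\tilde\chi_\iota e_{\iota,ab}+2\nabla_{(a}X_{b)}+\gamma^0_{ab},\qquad
\|e_\iota\|\lesssim\mu^{-r-1},\quad\|X\|+\|\gamma^0\|\lesssim\mu^{-r-3/2}.
\]
Here $\hat e_\iota(k)=0$ for $|k|<\mu$, and $\gamma^0$ collects the terms with Christoffel symbols or derivatives of $\tilde\chi_\iota$. We estimate three contributions to $\|\Theta_{jl}B_{jl}\|_{\ell^2}$.

First, $\||\gamma|^2\|\lesssim\mu^{-r-3/2}$ by Eq.~\eqref{smooth}. As in (a), the quadratic terms and $\gamma^0$ contribute $O(\ang t\lambda^{5/2}\mu^{-r-3/2})$.

Second, $\nabla_aT^{ab}=-\frac12\nabla^b\phi_j\,(A-E_j)\phi_l'$. So the part of $B_{jl}$ that contains $X$ equals
\[
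-\int(X\cdot\nabla\phi_j)\big((E_l'-E_j)\phi_l'+(A-A')\phi_l'\big)dv.
\]
On $\cE'_{R\lambda}$ the operator $A-A'$ has norm $O(\lambda/\theta)$. By Eqs.~\eqref{bessel} and \eqref{divided}, the contribution is $O(\ang t\theta^{-1}\lambda^{5/2}\mu^{-r-3/2})$.

Third, for the $e_\iota$ we split the pairs according to the dyadic size $L$ of $1+|E_j-E_l'|/\lambda$. By Lemma \ref{res} and Eq.~\eqref{divided}, the square of the contribution is at most
\[
C\sum_L\ang t^2(L\lambda)^{-2}\,\theta^{-14}L\lambda^6\mu^{-2r-2}\lesssim\big(\ang t\theta^{-7}\lambda^2\mu^{-r-1}\big)^2.
\]
Since $\lambda/\mu\le\theta^{-1}$, all three contributions satisfy the bound in (b).
\end{proof}

\begin{Proposition}\label{suff}
Let $r\ge0$, $h\in H^{r+1/2}$ and $\Riem\in H^{r-1}$. Then $WF'^s(K)\subset\cC$ for all $s<r$.
\end{Proposition}

\begin{proof}
By Proposition \ref{sharp} it is enough to show that $K-K^\#\in H^s_{loc}$ for $\delta$ close to $1$. By Lemma \ref{compare}(a),
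\[
K-K^\#=\sum_\lambda\sum_{\mu\ge\mu(\lambda)}K_{\lambda\mu},\qquad K_{\lambda\mu}=K_\lambda[h_{2\mu}]-K_\lambda[h_\mu].
\]
Let $\epsilon>0$ and $\Lambda=\max(\lambda,\mu)$. Then $\mu=\theta\Lambda$ and $\theta\ge\lambda^{\delta-1}$. For $\delta$ close to $1$, Lemma \ref{compare}(b) gives
\[
\|K_{\lambda\mu}(t)\|\lesssim\ang t\,\lambda^\epsilon(\lambda/\Lambda)^{1/2}\Lambda^{-r}.
\]
On bounded time intervals, Lemma \ref{eigen} gives $\|K_{\lambda\mu}\|_{H^n}\lesssim\Lambda^{n+3}$ for every $n$. If $0\le s<r$, interpolation with a large $n$ yields $\|K_{\lambda\mu}\|_{H^s}\lesssim\Lambda^{s-r+2\epsilon}$. If $s<0$, the local $H^s$ norm is $O(\lambda^{s+\epsilon}(\lambda/\Lambda)^{1/2})$, because the time frequencies lie in $[\lambda/2,2\lambda]$. In both cases the dyadic double series converges for small $\epsilon$.
\end{proof}

\subsection{Necessary Regularity}

We first transfer Lemma \ref{prop}(a) to the rough metric.

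\begin{Lemma}\label{rough}
Let $h\in H^\sigma$ with $\sigma\ge1$. The following operators have Hilbert-Schmidt norm $O(\lambda^{3/2-\delta\sigma})$:

{\rm(a)} $Q\rho^{\pm1}Q'$, if $\supp q'$ is compact and disjoint from $\supp q$;

{\rm(b)} $Qf_\lambda$ and $f_\lambda Q$, if $f\in C_c^\infty(0,\infty)+\R$, and $I=\supp f$ and $q$ are as in Lemma \ref{prop}{\rm(a)};

{\rm(c)} $\lambda^{-n}A^{n/2}(1-f_\lambda)J$ for $n=0,1,2$, if $J=\chi\pi(D/\lambda)$ with $\pi\in C_c^\infty(\R^3\setminus0)$, and $f\in C_c^\infty(0,\infty)$ equals $1$ near $\sqrt p(\supp\chi\times\supp\pi)$.
\end{Lemma}

\begin{proof}
For (a), note that $Q(\rho^\#)^{\pm1}Q'$ is negligible and that $\|cQ'\|_\HS\lesssim\lambda^{3/2}\|c\|$ for any function $c$.

For (b), Lemma \ref{compare}(a) at $t=0$ and Lemma \ref{eigen}(a) give $\|f_\lambda-f(\sqrt{A^\#}/\lambda)\|_\HS\lesssim\lambda^{3/2}\|h-h^\#\|$. Now use Lemma \ref{prop}(a).

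For (c), take $q$ equal to $1$ near $\supp\chi\times\supp\pi$ and supported close to this set. Then $(1-Q)J$ and $(1-Q)A^\#J$ are negligible. Moreover $\|A^\#J\|\lesssim\lambda^2$ and $\|(A-A^\#)J\|_\HS\lesssim\lambda^{7/2-\delta\sigma}$. So the cases $n=0,2$ follow from (b), and the case $n=1$ follows by Cauchy-Schwarz.
\end{proof}

Given $s$, we call a family of numbers, $L^2$ functions or Hilbert-Schmidt operators \emph{small} if its norms $\sm$ satisfy
\[
\sum_\lambda\lambda^{2s-2}\sm^2<\infty.
\]
For operators that depend on $t$ we use the norm of $L^2(\R;\HS)$.

\begin{Lemma}\label{small}
Assume $WF'^s(K)\subset\cC$. Let $\vartheta\in C_c^\infty(\R)$ and $f\in C_c^\infty(0,\infty)$, and suppose that $\supp\vartheta\times\supp f\times\supp q\times\supp q'$ does not meet $WF'^s(K)$. If $s\ge0$, or if $q$ and $q'$ have compact support, then $\vartheta(t)QU_\lambda(t)Q'$ is small.
\end{Lemma}

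\begin{proof}
Let $\Gamma$ be the closed cone generated by the product of the supports. Taking the closure adds only covectors with $\xi_0=0$, and these are not in $\cC$. So $\Gamma$ misses $WF'^s(K)$, and $K=K_1+K_2$ with $K_1\in H^s_{comp}$ and $WF'(K_2)\cap\Gamma=\emptyset$. We have $U_\lambda=\lambda\tilde f(D_t/\lambda)K$ with $\tilde f(r)=rf(r)$. The contribution of $K_2$ is $O(\lambda^{-\infty})$. The contribution of $K_1$ involves only frequencies $\gtrsim\lambda$. If $q,q'$ have compact support, it involves only frequencies $\approx\lambda$, up to $O(\lambda^{-\infty})$. In either case it is small by Plancherel's theorem.
\end{proof}

The regularity of the metric can be read off away from the characteristic set.

\begin{Proposition}\label{necmetric}
If $s\ge0$ and $WF'^s(K)\subset\cC$, then $h\in H^{s+1/2}$.
\end{Proposition}

\begin{proof}
We show that $h\in H^\sigma$ with $\sigma\ge1$ implies $h\in H^{\min(s,\sigma)+1/2}$. The claim then follows by iteration from $\sigma=1$.

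Let $J=\chi\pi_0(D/\lambda)$, with $\pi_0\not\equiv0$ supported in $0<|\eta|<1$, and choose $f$ as in Lemma \ref{rough}(c). Let $\Pi=\pi(D/\lambda)$, where $\pi\in C_c^\infty$ equals $1$ for $R-1\le|\xi|\le2R+1$ and vanishes for $|\xi|\le R/2$. For large $R$, Lemma \ref{small} with $q'=1$ and the unitarity of $e^{it\sqrt A}$ show that $\Pi\tilde\chi f_\lambda$ and $\lambda^{-2}\Pi\tilde\chi Af_\lambda$ are small. So $\lambda^{-2}Tf_\lambda$ is small, where $T=\Pi\tilde\chi A-A_0\Pi\tilde\chi$. Up to a negligible term,
\[
\Pi AJ=TJ=Tf_\lambda J+T(1-f_\lambda)J.
\]
Eq.~\eqref{inter} and Lemma \ref{rough}(c) now give $\|\Pi AJ\|_\HS\lesssim\lambda^2\sm+\lambda^{5/2-\delta\sigma}$, with $\sm$ small.

On the other hand, $A\chi=\chi h^{ab}D_aD_b+c^aD_a+c$ with compactly supported continuous coefficients. Hence
\begin{align*}
\|\Pi AJ\|_\HS^2&\gtrsim\int_{R\lambda\le|k|\le2R\lambda}\int\big|\widehat{\chi h^{ab}}(k)\eta_a\eta_b+\hat c^a(k)\eta_a+\hat c(k)\big|^2|\pi_0(\eta/\lambda)|^2d\eta\,dk\\
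&\gtrsim\lambda^7\sum_{a,b}\int_{R\lambda\le|k|\le2R\lambda}|\widehat{\chi h^{ab}}(k)|^2dk,
\end{align*}
because all norms on the polynomials of degree at most two are equivalent. Choose $\delta$ with $\delta\sigma>\sigma-\frac12$. Then $h^{-1}$, and hence $h$, lies in $H^{\min(s,\sigma)+1/2}$.
\end{proof}

The curvature is detected on the characteristic set, through waves that are scattered almost backwards.

\begin{Proposition}\label{neccurv}
Let $s\ge0$ and $WF'^s(K)\subset\cC$. If $h\in H^\sigma$ for some $\sigma>s+\frac12$, then $\Riem\in H^{s-1}$.
\end{Proposition}

\begin{proof}
We may assume $\sigma\ge1$. Choose $\delta$ with $\delta(\sigma+1)>s+\frac32$. We write $\sm$ for small sequences, which we may take to satisfy
\[
\sm\ge\lambda^{5/2-\delta(\sigma+1)}\ge\lambda^{3/2-\delta\sigma}\ge\lambda^{3/2-\sigma}.
\]
Fix $\chi$, a covector $k^0$ with $1\le|k^0|\le2$, and a small $\varepsilon>0$. Put
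\[
\pi_0(\eta)=\psi\Big(\frac{\eta+k^0/2}{\varepsilon}\Big),\qquad
\pi_1(\xi)=\psi\Big(\frac{\xi-k^0/2}{3\varepsilon}\Big),\qquad
\varpi(k)=\psi\Big(\frac{k-k^0}{\varepsilon/4}\Big),
\]
and $\gamma=\varpi(D/\lambda)(\chi^2h)$. Then $\|\gamma\|\lesssim\lambda^{-\sigma}$. We shall prove
\begin{equation}\label{goal}
\|P_k\hat\gamma(k)P_k\|_{L^2(dk)}\lesssim\lambda^{-2}\sm.
\end{equation}
Finitely many of the sets $\{\varpi=1\}$ cover the shell $1\le|k|\le2$. So Eqs.~\eqref{goal} and \eqref{sv} give $W(\chi^2h)\in H^{s-1}$, and the proposition follows from Eq.~\eqref{curv}.

\medskip\noindent\emph{Step 1: An almost conserved observable.}
Let $J_i=\chi\pi_i(D/\lambda):L^2(\R^3)\to L^2(\Sigma,dv)$ and $Z_i=\supp\chi\times\supp\pi_i$, $i=0,1$. Adjoints refer to these Hilbert spaces. Choose $q\in C_c^\infty$ equal to $1$ near $Z_1$ and to $0$ near $Z_0$. Choose a real $f\in C_c^\infty(0,\infty)$ equal to $1$ near $\sqrt p(Z_0\cup Z_1)$, and a real $\vartheta\in C_c^\infty$ with $\int\vartheta=1$ and support close to $0$. Put
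\[
\Omega=\int\vartheta(t)\,S_t^*QS_t\,dt,\qquad S_t=f_\lambda e^{it\sqrt A}=U_\lambda(t)\rho.
\]
If $q'$ vanishes near $Z_i$, then $\vartheta Q'S_tJ_i$ is small, provided $\supp\vartheta$ is close enough to $0$. To see this, take $q_i\in C_c^\infty$ equal to $1$ near $Z_i$ and supported away from $\supp q'$. Then $(1-Q_i)\rho J_i$ is small by Lemma \ref{rough}(a), and $\vartheta Q'U_\lambda Q_i$ is small by Lemma \ref{small}.

We claim that
\begin{equation}\label{three}
\Omega J_0,\qquad\lambda^{-1}[A,\Omega]J_0,\qquad(1-\Omega^*)J_1\qquad\text{are small.}
\end{equation}
For the first operator take $Q'=Q$ above. For the second, note that $[\sqrt A,\Omega]=-i\int\vartheta'S_t^*QS_t\,dt$, and that $\lambda^{-1}\sqrt AS_t$ has the same form as $S_t$. For the third, write
\[
(1-\Omega^*)J_1=(1-f_\lambda^2)J_1+\int\vartheta\,S_t^*(1-Q^*)S_tJ_1\,dt.
\]
The first term is small by Lemma \ref{rough}(c). Take $q_2$ equal to $1$ near $Z_1$ and supported in the interior of $\{q=1\}$. Then $\vartheta(1-Q_2)S_tJ_1$ is small by the above. Also $(1-Q^*)Q_2$ is small by Lemma \ref{rough}(a), since $\rho Q^*\rho^{-1}$ is the adjoint of $Q$ with respect to $dx$. This proves \eqref{three}.

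By Eq.~\eqref{inter}, $R_i=AJ_i-J_iA_0$ has norm $O(\lambda)$. The operator $F_0=J_1^*\Omega J_0$ is small, and expanding $J_1^*[A,\Omega]J_0$ gives
\begin{equation}\label{key}
[A_0,F_0]=J_1^*AJ_0-J_1^*J_0A_0+\big\{J_1^*[A,\Omega]J_0-R_1^*\Omega J_0-J_1^*(1-\Omega)R_0\big\}.
\end{equation}
By \eqref{three}, the term in braces has Hilbert-Schmidt norm $O(\lambda\sm)$.

\medskip\noindent\emph{Step 2: The source term.}
We regard kernels as functions of $x$ and $u=x-y$. The left side of Eq.~\eqref{key} is then $\cL F_0$, with $\cL$ as in Eq.~\eqref{L}. For a function $c$, the kernel of $\pi_1(D/\lambda)\,c\,\pi_0(D/\lambda)$ has Fourier transform $\pi_1((k+\eta)/\lambda)\hat c(k)\pi_0(\eta/\lambda)$. Its norm is therefore $O(\lambda^{3/2-\sigma})$ for $c\in H^\sigma$. Since $\pi_1=1$ on $\supp\varpi+\supp\pi_0$, the multiplier $\varpi(D_x/\lambda)$ turns this kernel into $c_\lambda(x)\kappa(u)$, where $c_\lambda=\varpi(D/\lambda)c$ and $\hat\kappa(\eta)=\pi_0(\eta/\lambda)$.

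We have $J_1^*=\pi_1(D/\lambda)\chi\rho$. The operator $\chi\rho A\chi$ differs from $D_a\chi^2\rho h^{ab}D_b$ by terms of the form $D_ac$, $cD_a$ and $c$ with $c\in H^\sigma$. Put $F=\varpi(D_x/\lambda)F_0$, and apply $\varpi(D_x/\lambda)$ to Eq.~\eqref{key}. Using Eq.~\eqref{lip} we obtain
\[
\cL F=(D_x+D_u)_aD_{u_b}\big[(\chi^2\rho h^{ab})_\lambda\,\kappa\big]-h^{ab}(x)D_{u_a}D_{u_b}\big[(\chi^2\rho)_\lambda\,\kappa\big]+O_{L^2}(\lambda\sm).
\]
Here we replaced $h(x-u)$ by $h(x)$, at a cost $\lambda^{-\sigma}\||u|D^2\kappa\|\lesssim\lambda^{5/2-\sigma}$.

For smooth $\Psi$ we have $\Psi(h)=\Psi(h^\#)+\Psi'(h^\#)(h-h^\#)+O(|h-h^\#|^2)$. The functions $(\chi^2\Psi(h^\#))_\lambda$ and $(\chi^2h^\#)_\lambda$ are $O(\lambda^{-\infty})$. With Eqs.~\eqref{smooth} and \eqref{lip} this gives
\[
D^\alpha(\chi^2\Psi(h))_\lambda=\Psi'(h)D^\alpha\gamma+O_{L^2}(\lambda^{|\alpha|-\delta(\sigma+1)}).
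\]
We use this for $\Psi=\rho h^{ab}$ and $\Psi=\rho$. The result is
\begin{equation}\label{source}
\cL F=V+Z,\qquad V=\cT(x,D)(\gamma\otimes\kappa),\qquad\|F\|+\lambda^{-1}\|Z\|\lesssim\sm,
\end{equation}
where the differential operator $\cT$ has its coefficients on the left and symbol
\[
\cT(x;k,\eta)\gamma=\rho\big(\tfrac12\ang{k,\eta}_h\tr_h\gamma-\gamma^{ab}(k+\eta)_a\eta_b\big).
\]
Indices are raised with $h(x)$.

\medskip\noindent\emph{Step 3: Freezing the coefficients.}
Let $n=k^0/|k^0|$, and let $|\cdot|_w$ be the $L^2$ norm on the hyperplane $n\cdot u=w$. Then $|V|_w\lesssim\lambda^{4-\sigma}\ang{\lambda w}^{-3}$. The spectrum of $F$ lies in $B(\zeta,3\varepsilon\lambda)$, where $\zeta=\lambda(k^0,-k^0/2)$. By Eq.~\eqref{trans},
\[
(0,n)\cdot G\zeta=\tfrac\lambda2\,n_a\big(h^{ab}(x)+h^{ab}(x-u)\big)k^0_b\gtrsim\lambda.
\]
For small $\varepsilon$, Lemma \ref{flux} therefore gives
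\begin{equation}\label{slice}
|D^\alpha F|_w\lesssim\lambda^{|\alpha|}\big(\sm+\lambda^{2-\sigma}\ang{\lambda w}^{-2}\big).
\end{equation}
Let $\ell=\lambda^{-1/2}$. For $z\in\R^3$ put $\varphi_z(x)=\ell^{-3/2}\psi((x-z)/\ell)$ and $\Phi_z=\varphi_z(x)\psi(u/\ell)$. Let $\cL_z$ be the constant coefficient operator with symbol $\ang{k,k+2\eta}_{h(z)}$, and let $V_z=\cT(z,D)(\varphi_z\gamma\otimes\kappa)$. By Eq.~\eqref{source}, $\cL_z(\Phi_zF)=V_z+E_z$ with
\[
E_z=[\cL_z,\Phi_z]F+\Phi_z(\cL_z-\cL)F+\Phi_zZ+(\Phi_zV-V_z).
\]
We claim that
\begin{equation}\label{error}
\int_\R\Big(\int_{\R^3}|E_z|_w^2\,dz\Big)^{1/2}dw\lesssim\lambda\sm.
\end{equation}
The first three terms of $E_z$ are supported in $|w|\le2\ell$. By Eq.~\eqref{slice}, the first two contribute at most
\[
C(\lambda/\ell+\ell\lambda^2)(\ell\sm+\lambda^{1-\sigma})\lesssim\lambda\sm+\lambda^{5/2-\sigma}.
\]
The third contributes $O(\ell^{1/2}\|Z\|)$. In the fourth, freezing $\cT$ gains a factor $\ell$, a derivative falling on $\varphi_z$ gains $(\lambda\ell)^{-1}$, and the tail of $\kappa$ in $|u|\ge\ell$ is $O(\lambda^{-\infty})$. This term thus contributes $O(\lambda^{-1/2}\lambda^{3-\sigma})$. Since $\lambda^{5/2-\sigma}\le\lambda\sm$, Eq.~\eqref{error} follows.

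\medskip\noindent\emph{Step 4: Restriction to the energy shell.}
For $|k-\lambda k^0|\le\varepsilon\lambda$ consider the plane $\mathcal P_{z,k}=\{\eta;\ \ang{k,k+2\eta}_{h(z)}=0\}$. On it the symbol of $\cL_z$ vanishes, so $\hat V_z=-\hat E_z$. The plane is a graph of bounded slope over $n^\perp$. For a function $v(u)$, Plancherel's theorem in $n^\perp$ therefore gives
\[
\|\hat v\|_{L^2(\mathcal P_{z,k})}\lesssim\int\|v\|_{L^2(n\cdot u=w)}\,dw.
\]
By Minkowski's inequality and Eq.~\eqref{error},
\[
\int\int_{|k-\lambda k^0|\le\varepsilon\lambda}\|\hat V_z(k,\cdot)\|^2_{L^2(\mathcal P_{z,k})}\,dk\,dz\lesssim\lambda^2\sm^2.
\]
The points of $\mathcal P_{z,k}$ are $\eta=-k/2+h(z)Y$, where the vector $Y$ satisfies $k_aY^a=0$. On a disc $|Y|\le c\varepsilon\lambda$ we have $\pi_0(\eta/\lambda)=1$. There $\hat V_z$ is a polynomial in $Y$ of degree at most two, with quadratic part $-\rho(z)\widehat{\varphi_z\gamma_{ab}}(k)Y^aY^b$. Hence
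\[
\|\hat V_z(k,\cdot)\|^2_{L^2(\mathcal P_{z,k})}\gtrsim\lambda^6|P_k\widehat{\varphi_z\gamma}(k)P_k|^2.
\]
Plancherel's theorem in $z$ now gives
\[
\int\int_{|k-\lambda k^0|\le\varepsilon\lambda}\ell^3|\hat\psi(\ell(k-k'))|^2\,|P_k\hat\gamma(k')P_k|^2\,dk\,dk'\lesssim\lambda^{-4}\sm^2.
\]
For $k'\in\supp\hat\gamma$ and large $\lambda$, the ball $|k-k'|\le1/\ell$ lies in the domain of integration, and on it $|P_k-P_{k'}|\lesssim\lambda^{-1/2}$. So the left side of Eq.~\eqref{goal} is $O(\lambda^{-2}\sm+\lambda^{-1/2-\sigma})=O(\lambda^{-2}\sm)$.
\end{proof}

\subsection{The Microlocal Spectrum Condition}

We can now prove the main result.

\begin{Theorem}\label{main}
Let $h$ be a $C^1$ metric on a closed three-manifold $\Sigma$, let $m>0$, and let $s_*=\min\{\reg(h)-\frac12,\reg(\Riem)+1\}$.

{\rm(a)} $WF'^s(\og)\subset C^+$ for every $s<s_*$.

{\rm(b)} $WF'^s(\og)\not\subset C^+$ for every $s>s_*$.

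{\rm(c)} If bicharacteristics are determined by their initial points, then $WF'^s(\og)=C^+$ for $-\frac12\le s<s_*$.

\noindent In particular, the ground state is adiabatic of order $N$ if and only if $N\le s_*-\frac32$.
\end{Theorem}

\begin{proof}
(a) Proposition \ref{suff} applies with $r=0$, since $h\in C^1$, and with every $r\in(0,s_*)$.

(b) Suppose that the inclusion holds for some $s>0$. By Proposition \ref{necmetric}, $h\in H^{s+1/2}$. For each $s'\in[0,s)$ we can then apply Proposition \ref{neccurv} with $\sigma=s+\frac12$, and find $\Riem\in H^{s'-1}$. Hence $s\le s_*$.

(c) The sets $WF'^s$ increase with $s$, so it suffices to show $\cC\subset WF'^{-1/2}(K)$. Suppose that $(t_0,\xi_0;z;z')$ lies in $\cC$ but not in $WF'^{-1/2}(K)$. By uniqueness, $\cC$ is the graph of a continuous function of $(t,z')$, and by (a) it contains $WF'^{-1/2}(K)$. So Lemma \ref{small} applies with $s=-\frac12$ to any nonzero $\vartheta,q'$ supported close to $t_0,z'$, and to all compactly supported $f,q$. It shows that $\vartheta QU_\lambda Q'$ has norm $o(\lambda^{3/2})$.

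Choose $f=1$ near $\sqrt p(\supp q')$ and $q=1$ near $\{\sqrt p\in\supp f\}$. Lemma \ref{rough}(a),(b) with $\sigma=1$ gives
\[
\|QU_\lambda(t)Q'-e^{it\sqrt A}\rho^{-1}Q'\|_\HS\lesssim\lambda^{3/2-\delta}.
\]
Since $\|e^{it\sqrt A}\rho^{-1}Q'\|_\HS\gtrsim\|Q'\|_\HS\gtrsim\lambda^{3/2}$, this is a contradiction.
\end{proof}

As in \cite{ss}, we read $C^\tau$ as the Zygmund class when $\tau$ is an integer.

\begin{Corollary}\label{holder}
Let $\tau>1$.

{\rm(a)} If $h\in C^\tau$, then $WF'^{\,\tau-1-\epsilon}(\og)\subset C^+$ for every $\epsilon>0$, so the ground state is adiabatic of order $\tau-\frac52$. If $\tau\ge2$, then $WF'^s(\og)=C^+$ for $-\frac12\le s<\tau-1$.

{\rm(b)} Every $\Sigma$ carries a metric $h\in C^\tau$ with $WF'^{\,\tau-1}(\og)\not\subset C^+$.
\end{Corollary}

\begin{proof}
(a) We have $\reg(h)\ge\tau$, and $\reg(\Riem)\ge\tau-2$ by Eq.~\eqref{curv}. Thus $s_*\ge\tau-1$. For $\tau\ge2$ the field $H_p$ is log-Lipschitz, so its integral curves are unique by Osgood's criterion.

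(b) Let $h\in C^\tau$ agree on a coordinate ball with $dx_1^2+(1+a(x_1))dx_2^2+dx_3^2$, where
\[
a(x_1)=\tfrac12\sum_{n\ge1}2^{-n\tau}\cos(2^nx_1).
\]
This function is in $C^\tau$, but it is not in $H^\tau$ on any interval. Since $(Wh)_{1212}=-\frac12a''$, Eq.~\eqref{curv} shows that $\Riem\notin H^{\tau-2}$. Now apply Proposition \ref{neccurv} with $s=\tau-1$ and $\tau-\frac12<\sigma<\tau$.
\end{proof}

\begin{Corollary}\label{hadamard}
For $h\in C^1$ we have $WF'(\og)\subset C^+$ if and only if $h$ is smooth.
\end{Corollary}

\begin{proof}
The set $WF$ is the closure of $\bigcup_sWF^s$, and $C^+$ is closed. So the inclusion is equivalent to $s_*=\infty$.
\end{proof}

\begin{rem}
Either term in Eq.~\eqref{sstar} can be the smaller one. Suppose that $h\in C^{1,1}$ is piecewise smooth and that its curvature jumps across a smooth surface. Then $\reg(h)=\frac52$ and $\reg(\Riem)=\frac12$, so $s_*=\frac32$ and the largest adiabatic order is $0$. For a flat metric pulled back by a $C^2$ diffeomorphism we have instead $s_*=\reg(h)-\frac12$. This reflects the dependence of $WF^s$ on the smooth structure.
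\end{rem}

\begin{rem}
Theorem \ref{main} does not decide the single value $s=s_*$ for every metric. That value has no effect on the adiabatic order.
\end{rem}

\section{Appendix}
\subsection{A Flux Estimate}

Let $n\in\R^3$ be a unit vector. For a function of $(x,u)\in\R^6$, let $|\cdot|_w$ be its $L^2$ norm on the hyperplane $n\cdot u=w$.

\begin{Lemma}\label{flux}
Let $G$ be a real, symmetric, bounded and Lipschitz $6\times6$ matrix function, and let $\cL=D\cdot GD$. There is a constant $C_1$ with the following property. Let $F\in L^2(\R^6)$ have spectrum in $B(\zeta,\nu)$, and assume $(0,n)\cdot G\zeta\ge C_1\nu$ everywhere. If $\cL F=V+Z$ with $Z\in L^2$ and $|V|_w\le b\ang{\nu w}^{-3}$, then
\[
|D^\alpha F|_w\lesssim|\zeta|^{|\alpha|}\Big(\big(\nu^{-1}\|F\|\|Z\|\big)^{1/2}+\nu^{-2}b\ang{\nu w}^{-2}\Big).
\]
The constant $C_1$ depends only on $\|G\|_{L^\infty}$, and the implied constant depends in addition on $\alpha$.
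\end{Lemma}

\begin{proof}
Let $\beta(w)$ be the expression in the large bracket plus an arbitrary $\epsilon>0$. As $F$ has bounded spectrum, $B=\sup_w|F|_w/\beta(w)$ is finite. The function $(D-\zeta)^\alpha F$ is the convolution of $F$ with a kernel bounded by $C\nu^{6+|\alpha|}\ang{\nu(x,u)}^{-20}$. Moreover $\beta(w')\lesssim\ang{\nu(w-w')}^2\beta(w)$. Hence
\begin{equation}\label{bern}
|(D-\zeta)^\alpha F|_w\lesssim\nu^{|\alpha|}B\beta(w).
\end{equation}
Let $\mathcal H$ be the half-space $\{n\cdot u>w\}$ if $w\ge0$, and $\{n\cdot u<w\}$ if $w<0$. Since $G$ is real and symmetric, Green's formula gives
\begin{align*}
\Big|\mathrm{Re}\int_{n\cdot u=w}\bar F\,(0,n)\cdot GDF\Big|&=\Big|\mathrm{Im}\int_{\mathcal H}\bar F\,\cL F\Big|\\
&\le\|F\|\|Z\|+B\beta(w)\int_{|w|}^\infty b\ang{\nu w'}^{-3}dw'\le(1+CB)\,\nu\beta(w)^2.
\end{align*}
Write $DF=\zeta F+(D-\zeta)F$. By the hypothesis and Eq.~\eqref{bern}, the left side is at least $C_1\nu|F|_w^2-C\nu B^2\beta(w)^2$. Dividing by $\nu\beta(w)^2$ and taking the supremum, we get $C_1B^2\le CB^2+CB+1$. Thus $B\le1$ if $C_1$ is large. Finally let $\epsilon\to0$, and use Eq.~\eqref{bern} together with $\nu\lesssim|\zeta|$.
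\end{proof}

\begin{thebibliography}{99}

\bibitem{al} D.~Ars\'enio and N.~Lerner. An energy method for averaging lemmas. arXiv:2006.16058.

\bibitem{bdl} N.~Burq, B.~Dehman and J.~Le Rousseau. Measure propagation along a $C^0$-vector field and wave controllability on a rough compact manifold. \emph{Anal. PDE} 17, 2024.

\bibitem{fnw} S.~A.~Fulling, F.~J.~Narcowich and R.~M.~Wald. Singularity structure of the two-point function in quantum field theory in curved spacetime, II. \emph{Ann. Physics} 136, 1981.

\bibitem{gt} D.~Gilbarg and N.~S.~Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{glps} F.~Golse, P.-L.~Lions, B.~Perthame and R.~Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.} 76, 1988.

\bibitem{hor} L.~H\"ormander. \emph{Lectures on Nonlinear Hyperbolic Differential Equations}. Springer, 1997.

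\bibitem{green} G.~H\"ormann, Y.~Sanchez Sanchez, C.~Spreitzer and J.~A.~Vickers. Green operators in low regularity spacetimes and quantum field theory. \emph{Class. Quantum Grav.} 37, 2020.

\bibitem{jlt} P.-E.~Jabin, H.-Y.~Lin and E.~Tadmor. Commutator method for averaging lemmas. arXiv:2003.05047.

\bibitem{js} W.~Junker and E.~Schrohe. Adiabatic vacuum states on general spacetime manifolds: definition, construction, and physical properties. \emph{Ann. Henri Poincar\'e} 3, 2002.

\bibitem{kay} B.~S.~Kay. Linear spin-zero quantum fields in external gravitational and scalar fields, I. \emph{Comm. Math. Phys.} 62, 1978.

\bibitem{pv} F.~Planchon and L.~Vega. Bilinear virial identities and applications. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42, 2009.

\bibitem{rad} M.~J.~Radzikowski. Micro-local approach to the Hadamard condition in quantum field theory on curved space-time. \emph{Comm. Math. Phys.} 179, 1996.

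\bibitem{roz} J.~Rozendaal. Propagation of singularities for equations with $C^r$ coefficients for $r>1$. arXiv:2510.16182.

\bibitem{ss} Y.~Sanchez Sanchez and E.~Schrohe. Adiabatic ground states in non-smooth spacetimes. arXiv:2207.01429.

\bibitem{causal} Y.~Sanchez Sanchez and E.~Schrohe. The Sobolev wavefront set of the causal propagator in finite regularity. arXiv:2203.04362.

\bibitem{smith} H.~F.~Smith. Propagation of singularities for rough metrics. \emph{Anal. PDE} 7, 2014.

\bibitem{taylor} M.~E.~Taylor. \emph{Pseudodifferential Operators and Nonlinear PDE}. Birkh\"auser, 1991.

\bibitem{zworski} M.~Zworski. \emph{Semiclassical Analysis}. American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
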